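\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{crl}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}} \nc{\Z}{\mathbb{Z}} \nc{\G}{\mathcal{G}} \nc{\ot}{\otimes}
\nc{\g}{\mathfrak{g}} \nc{\mfk}{\mathfrak{k}} \nc{\mfp}{\mathfrak{p}} \nc{\mft}{\mathfrak{t}} \nc{\mfb}{\mathfrak{b}}
\nc{\osp}{\mathfrak{osp}} \nc{\so}{\mathfrak{so}} \nc{\gl}{\mathfrak{gl}} \nc{\mfsl}{\mathfrak{sl}}
\nc{\al}{\alpha} \nc{\ga}{\gamma} \nc{\ka}{\kappa} \nc{\la}{\lambda} \nc{\si}{\sigma} \nc{\ve}{\varepsilon}
\nc{\sP}{\mathsf{P}} \nc{\sQ}{\mathsf{Q}} \nc{\sr}{\mathsf{r}}
\nc{\se}{\mathsf{e}} \nc{\sff}{\mathsf{f}} \nc{\sh}{\mathsf{h}}
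\nc{\gr}{\operatorname{gr}} \nc{\str}{\operatorname{str}}
\nc{\br}[2]{\langle #1\rangle_{#2}} \nc{\hf}{\tfrac12}

\begin{document}

\title{Representations of twisted super Yangians of types B, C, D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite-dimensional irreducible representations of the twisted Yangians attached to the supersymmetric pairs $(\osp_{p+q|2p'+2q'},\osp_{p|2p'}\oplus\osp_{q|2q'})$ and $(\osp_{2k|2m},\gl_{k|m})$. These are coideal subalgebras of orthosymplectic Yangians. There is no restriction on the ranks or on the parities of $p$ and $q$. The theorems of Guay, Regelskis and Wendlandt for $(\so_N,\so_{N-2}\oplus\so_2)$ and $(\so_{2n+1},\so_{2n})$ are recovered as special cases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Twisted Yangians are coideal subalgebras of Yangians attached to symmetric pairs, and their representations are operator-valued solutions of the reflection equation \cite{Sk}. In type A, their finite-dimensional irreducible representations were classified by A.~Molev (see \cite{Mo1}) and by A.~Molev and E.~Ragoucy \cite{MR1}. The twisted Yangians of types B, C, D were constructed by N.~Guay and V.~Regelskis \cite{GR}. Together with C.~Wendlandt, they solved the classification problem for the types CI, DIII and BCD0 in \cite{GRW1}, and for the pairs $(\so_N,\so_{N-2}\oplus\so_2)$ and $(\so_{2n+1},\so_{2n})$ in Theorems 6.1 and 6.11 of \cite{GRW2}. The latter paper also announces a classification in type CII.

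The orthogonal and symplectic Yangians are the purely even members of the family of Yangians of $\osp_{M|2m}$ \cite{AACFR}. The classification for this family was completed only recently. It was obtained for $M\le 3$ in \cite{Mo3,Mo4,MR2}, and B.~Huang and K.~Lu \cite{HL} proved that the necessary conditions of \cite{MR2,Mo5} are sufficient in general. Scalar solutions of the orthosymplectic reflection equation were studied in \cite{AACDFR}. Representations of twisted super Yangians have been considered in \cite{BR,Lu2}, but those algebras lie inside the Yangian of a general linear Lie superalgebra. We know of no earlier classification for coideal subalgebras of the Yangian of $\osp_{M|2m}$ with $M,m>0$.

In this article we extend the classification theorems of \cite{GRW2} to all the pairs
\[
(\osp_{p+q|2p'+2q'},\ \osp_{p|2p'}\oplus\osp_{q|2q'})\qquad\text{and}\qquad(\osp_{2k|2m},\ \gl_{k|m}).
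\]
The outer pairs, for which $p$ and $q$ are both odd, are included. The main result is Theorem \ref{T:main}. Up to a twist, an irreducible highest weight module is determined by a tuple $\Psi=(\Psi_1(u),\dots,\Psi_n(u))$ of series. For each $i$ we give a condition of Drinfeld type on $\Psi_i$ and, when it holds, an explicit transformation $\sr_i$ of $\Psi$. The module is finite-dimensional if and only if these $n$ conditions hold and at most four specified sequences of transformations, each of length at most $2n$, can be carried out.

Section \ref{sec:prelim} introduces the algebras and develops their highest weight theory. Its main tool is Lemma \ref{L:red}, which extends the rank reduction of \cite{MR1,GRW1,GRW2} to the super case. Section \ref{sec:rank1} solves the problem in the direction of each simple root, and computes the highest weight after reflection in that root. Here the pairs $(\osp_{1|2},\osp_{1|2})$, $(\osp_{1|2},\mathfrak{sp}_2)$ and $(\osp_{2|2},\osp_{1|2})$ appear. We treat them, and the even roots as well, by showing that a highest weight is determined by finitely many coefficients and then realizing all values of these coefficients. The necessary conditions are collected in Section \ref{sec:nec}. In Section \ref{sec:main} we prove that they are sufficient. We then specialize to $(\osp_{M|2m},\osp_{M-2|2m}\oplus\so_2)$ and $(\osp_{2k+1|2m},\osp_{2k|2m})$ in Theorem \ref{T:two}, whose case $m=0$ consists of the two theorems of \cite{GRW2}.

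Several ideas come from earlier work. Reflection in a noncompact root was used in \cite[\S 4.4]{Mo1} and in \cite[\S 6.2]{GRW2}. Odd reflections for Yangians are due to Molev \cite{Mo2} and Lu \cite{Lu1}, and chains of them appear in \cite{MR2,Mo5}. The reflection algebras of $\gl_{1|1}$, which underlie Proposition \ref{P:iso}, were studied in \cite{Lu2}. Garland's identity \cite{Ga} is used as in the theory of Weyl modules \cite{CP}. Proving finite-dimensionality by passing to the current superalgebra is also the strategy of \cite{HL}.

For a general pair our criterion is a finite procedure, as it is for the orthosymplectic Yangians in \cite{HL}. For the two families of Theorem \ref{T:two} we turn it into a system of relations between polynomials.

\section{Preliminaries}\label{sec:prelim}

Let $E$ be a complex superspace of dimension $M|2m$ with an even, supersymmetric, non-degenerate bilinear form, and let $\g=\osp(E)$. We assume that $m\ge1$ or $M\ge3$, and put $N=M-2m$ and $\ka=N/2-1$. Modules are $\Z_2$-graded and are identified with their parity shifts. An even matrix $A$ over a superalgebra acts on $E\ot W$ by $A(e_b\ot w)=\sum_a e_a\ot A_{ab}w$.

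Let $\sP$ be the graded flip of $E\ot E$, and let $\sQ:E\ot E\to\C\to E\ot E$ be given by the form and its inverse. The adjoint $A^t$ is characterized by $\sQ A_1=\sQ A_2^t$. We have $\sP\sQ=\sQ\sP=\sQ$ and $\sQ A_1\sQ=\str(A)\sQ$. Set
\[
R(u)=1-\frac{\sP}{u}+\frac{\sQ}{u-\ka},\qquad \check R(u)=\sP R(u).
\]

Fix an even operator $\G$ with $\G^2=1$ and $\G^t=\eta\G$, where $\eta=\pm1$. Write $\g=\mfk\oplus\mfp$ for the decomposition into the $+1$ and $-1$ eigenspaces of $\operatorname{Ad}\G$. If $\eta=1$, then $\mfk=\osp_{p|2p'}\oplus\osp_{q|2q'}$, and we let $z\in\{0,1,2\}$ count the odd integers among $p,q$. If $\eta=-1$, then $\mfk=\gl_{M/2|m}$, and we put $z=0$.

Let $\mft$ be a Cartan subalgebra of $\mfk_{\bar0}$ and let $n=\dim\mft$. Weights always refer to $\mft$. The zero weight space $E_0$ of $E$ is even of dimension $z$, and the other weight spaces are $2n$ lines. A \emph{frame} is a numbering $e_{\pm1},\dots,e_{\pm n}$ of vectors spanning these lines, such that $e_i$ and $e_{-i}$ have opposite weights, together with a basis of $E_0$. This basis is $e_0$ if $z=1$. If $z=2$ it consists of isotropic vectors $e_0$ and $e_{\bar0}=\G e_0$. The index $-0$ means $0$ if $z=1$ and $\bar0$ if $z=2$.

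Let $\ve_a$ be the weight of $e_a$, and let $\si_a=1$ or $-1$ according as $e_a$ is even or odd. When $e_a$ is an eigenvector of $\G$, let $g_a$ be its eigenvalue. Let $H_1,\dots,H_n\in\mft$ be dual to $\ve_1,\dots,\ve_n$. If $z=2$, let $H_0\in\so(E_0)\subset\mfp$ satisfy $H_0e_0=e_0$. Weights are ordered lexicographically, with $\ve_n>\dots>\ve_1>0$. Put
\[
E_i=E_0\oplus\operatorname{span}(e_{\pm1},\dots,e_{\pm i}),\qquad \rho_i=\si_{i+1}+\dots+\si_n,\qquad \ka_i=\ka-\rho_i,
\]
so that $\ka_i$ is the constant $\ka$ of $E_i$. Set $\al_i=\ve_i-\ve_{i-1}$ for $i\ge2$, and set $\al_1=\ve_1$ if $z>0$ and $\al_1=2\ve_1$ if $z=0$. We call $1,\dots,n$ the \emph{nodes}. They are of four kinds, and the first two kinds carry a number $\tau=\tau_i$:
\[
\begin{array}{|l|l|c|}\hline
\text{Kind}&\text{Condition}&\tau\\ \hline
\text{even}& i\ge2,\ \si_i=\si_{i-1}&\si_i\\
& i=1,\ (z,\si_1)=(1,1)&1/2\\
& i=1,\ (z,\si_1)=(0,-1)&-2\\ \hline
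\text{isotropic}& i\ge2,\ \si_i\ne\si_{i-1}&0\\ \hline
\text{terminal}& i=1,\ (z,\si_1)=(1,-1),\ (2,1)\text{ or }(2,-1)&\\ \hline
\text{idle}& i=1,\ (z,\si_1)=(0,1)&\\ \hline
\end{array}
\]
The weight $\al_i$ is a root unless $i$ is idle. For $i\ge2$, the \emph{reflection} $\sr_i$ changes a frame by exchanging $e_{\pm i}$ with $e_{\pm(i-1)}$. The reflection $\sr_1$ exchanges $e_1$ with $e_{-1}$, and also $e_0$ with $e_{\bar0}$ if $(z,\si_1)=(2,1)$.

Each algebra below is generated by a matrix whose $(a,b)$ entry has weight $\ve_b-\ve_a$. A \emph{highest weight vector} is a nonzero homogeneous vector which is killed by the entries of positive weight and is an eigenvector for the entries of weight zero. If such a vector has weight $\Lambda$ and generates a module $U$, we put
\[
U_{[i]}=\bigoplus_{\beta\in\Z\al_1+\dots+\Z\al_i}U_{\Lambda-\beta},\qquad U^{(i)}=\bigoplus_{k\ge0}U_{\Lambda-k\al_i}.
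\]
We call $U^{(i)}$ the \emph{$i$-string} of $U$. Its \emph{depth} is the supremum of the $k$ which occur. It is killed by every entry whose weight is positive and not proportional to $\al_i$.

\subsection{Orthosymplectic Yangians and their highest weight representations}

The extended Yangian $X=X(\g)$ is generated by the coefficients of an even matrix $T(u)=(t_{ab}(u))=1+\sum_{r\ge1}T^{(r)}u^{-r}$ subject to
\begin{equation}\label{RTT}
R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v).
\end{equation}
Its coproduct is $T(u)\mapsto T(u)\ot T(u)$. We use the following known facts, which hold in any frame. For $m=0$ or $M=0$ see \cite{AMR}; when $M=0$, the substitution $u\mapsto-u$ gives the usual symplectic conventions.

\smallskip\noindent\textbf{(Y1)} \cite{AACFR}, \cite[Proposition 3.29, Corollary 3.34]{FT}. We have $T(u-\ka)T^t(u)=c(u)$ for a central series $c(u)$. The filtration $\deg T^{(r)}=r-1$ gives $\gr X\cong U(\g[x])\ot\C[\bar c^{(1)},\bar c^{(2)},\dots]$. The symbol of $T^{(r)}$ is $Fx^{r-1}+\bar c^{(r)}/2$, where $F=-F^t$ is the matrix of generators of $\g\subset X$. We normalize the embedding of $\g$ so that $T(u)$ commutes with the diagonal action of $\g$. Then $F_{ii}=-\si_iH_i$.

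\smallskip\noindent\textbf{(Y2)} An irreducible highest weight module $L(\la)$, with highest weight vector $\xi$ and $t_{aa}(u)\xi=\la_a(u)\xi$, exists exactly when
\begin{equation}\label{cons}
\la_{-i}(u)\la_i(u-\ka_{i-1})=\la_{-(i-1)}(u)\la_{i-1}(u-\ka_{i-1})
\end{equation}
for $2\le i\le n$, and also for $i=1$ if $z>0$. The series $c(u)$ acts on it by $\la_{-n}(u)\la_n(u-\ka)$. This is a consequence of the PBW theorem and the Gauss decomposition of \cite{FT}; see \cite[\S3.1]{HL}. Put
\[
\psi_i(u)=\frac{\la_{i-1}}{\la_i}\Big(u-\frac{\ka_{i-1}}2\Big),
\]
except that $\psi_1=\la_{-1}/\la_1$ if $z=0$. Put $\bar\psi_i=\psi_i$, except that $\bar\psi_1=\la_{\bar0}/\la_1$ if $z=2$. The series $\psi_1,\dots,\psi_n$, the series $\bar\psi_1$ if $z=2$, and the eigenvalue of $c(u)$ can be prescribed independently.

\smallskip\noindent\textbf{(Y3)} Let $L=L(\la)$, and suppose that $\osp(E_i)$ is not abelian. The block $T^{[i]}(u)$ of $T(u)$ on $E_i$ makes $L_{[i]}$ an irreducible highest weight module over $X(\osp(E_i))$. For $i\ge2$, the block with indices $i-1,i$ makes $L^{(i)}$ an irreducible highest weight module over the Yangian of $\gl_2$ or $\gl_{1|1}$. This follows from the embedding theorem \cite[Theorem 3.47]{FT} and the PBW theorem; see \cite[Proposition 3.3]{HL}.

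\smallskip\noindent\textbf{(Y4)} Let $D$ be a monic polynomial and suppose that $\psi_i=D(u+\tau/2)/D(u-\tau/2)$. If $i$ is an even node, then $L^{(i)}$ is finite-dimensional of depth $\deg D$ \cite{Mo1,AMR}. The string $L^{(1)}$ is also finite-dimensional if $(z,\si_1)=(1,-1)$ and we take $\tau=-1$ \cite{Mo3}, and if $(z,\si_1)=(2,1)$, $\bar\psi_1=1$ and we take $\tau=1$ \cite{AMR}. Finally, for $\osp_{2|2}$ with $e_{\pm1}$ odd and $e_{\pm2}$ even, $L(\la)$ is finite-dimensional whenever $\la_1/\la_2$ is rational and $\la_{-1}=\la_1$ \cite{Mo4}.

\smallskip\noindent\textbf{(Y5)} \cite{Mo2,Lu1}, \cite[\S3]{HL}. Let $\si_i\ne\si_{i-1}$, where $i\ge2$, or $i=1$ and $z=2$. Suppose that $\la_{i-1}/\la_i=C/D$ with coprime monic polynomials of degree $k$. Then the $Y(\gl_{1|1})$-module generated by $\xi$ is finite-dimensional of depth $k$, and its lowest weight space is a line $\C\xi'$. The vector $\xi'$ is a highest weight vector once $e_{\pm i}$ and $e_{\pm(i-1)}$ are exchanged, and
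\[
t_{i-1,i-1}(u)\xi'=\la_{i-1}(u)\frac{C(u+\si_i)}{C(u)}\,\xi',\qquad t_{ii}(u)\xi'=\la_i(u)\frac{D(u+\si_i)}{D(u)}\,\xi'.
\]
For $a\ne\pm i,\pm(i-1)$ the eigenvalue of $t_{aa}(u)$ is unchanged, since by \eqref{RTT} this series commutes with $t_{i,i-1}(v)$ on that module.

\subsection{Twisted super Yangians}

Put $d=\str(\G)/4$, so that $d=0$ if $\eta=-1$. The reflection equation is
\begin{equation}\label{RE}
R(u-v)S_1(u)R(u+v)S_2(v)=S_2(v)R(u+v)S_1(u)R(u-v).
\end{equation}
The following solutions are essentially those of \cite{AACDFR,GR}. We verify them in a way that needs no basis.

\begin{lemma}\label{L:K}
Let $\omega=d$ if $\eta=1$, and let $\omega\in\C$ be arbitrary if $\eta=-1$. Then $K(u)=\omega-u\G$ satisfies \eqref{RE} and
\[
\sQ K_1(u)R(2u-\ka)=\Big(\eta-\frac1{2u-\ka}\Big)\frac{u}{\ka-u}\,\sQ K_2(\ka-u).
\]
\end{lemma}

\begin{proof}
We use $\sP\G_1=\G_2\sP$, $\sQ\G_1=\eta\sQ\G_2$, $\G_1\sQ=\eta\G_2\sQ$ and $\sQ\G_1\sQ=4d\sQ$. All the relations involved are preserved by reversing products, and reversal exchanges the two sides of \eqref{RE}. The terms without $\sQ$ agree because $\G^2=1$, as in type A. The remaining terms on the left are combinations of $\sQ$, $\G_2\sQ\G_2$, $\sQ\G_2$ and $\G_2\sQ$, so it suffices that the last two have equal coefficients. Put $u_\pm=u\pm v$. The difference of these coefficients is $\omega/((u_--\ka)(u_+-\ka))$ times
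\begin{align*}
&(u_--1)(u_--\ka)-(u_+-1)(u_+-\ka)-v(N-4u)&&\text{if }\eta=1,\\
&(u_-+1)(u_+-\ka)-(u_++1)(u_--\ka)-vN&&\text{if }\eta=-1.
\end{align*}
Both expressions vanish since $N=2\ka+2$. With $y=2u-\ka$, the left side of the second identity is
\[
\omega\Big(1-\frac1y+\frac{N-2(1+\eta)u}{y-\ka}\Big)\sQ-u\Big(\eta-\frac1y\Big)\sQ\G_2,
\]
and the first bracket equals $(\eta-1/y)\,u/(\ka-u)$.
\end{proof}

The next definition is that of \cite{GR} when $\g$ is purely even.

\begin{defn}
Let $\G(u)=(d-u\G)/(d-u)$. The extended twisted Yangian $X^{tw}=X(\g,\mfk)^{tw}$ is the subalgebra of $X$ generated by the coefficients of
\[
S(u)=(s_{ab}(u))=T(u-\ka/2)\,\G(u)\,T^t(\ka/2-u).
\]
\end{defn}

By (Y1), we have
\begin{equation}\label{unit}
S(u)S(-u)=w(u)\cdot1,
\end{equation}
where $w(u)=c(\ka/2+u)c(\ka/2-u)$ is even and central. The twisted Yangian is $Y^{tw}=X^{tw}/(w(u)-1)$. Since $T^t(u)$ is a central multiple of $T(u-\ka)^{-1}$, Lemma \ref{L:K} and \eqref{RTT} imply \eqref{RE} for $S(u)$, as in \cite{Sk}. They also imply
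\begin{equation}\label{symm}
\sQ S_1(u)R(2u-\ka)=\Big(\eta-\frac1{2u-\ka}\Big)\frac{u(d-\ka+u)}{(\ka-u)(d-u)}\,\sQ S_2(\ka-u).
\end{equation}
To see this, put $v=u-\ka/2$. Use first $\sQ T_1(v)=\sQ T^t_2(v)$, then $T_2^t(v)T_1^t(-v)R(2v)=R(2v)T_1^t(-v)T_2^t(v)$, then Lemma \ref{L:K}, and finally $\sQ T_1^t(-v)=\sQ T_2(-v)$.

\begin{prop}\label{P:PBW}
The algebra $X^{tw}$ is defined by \eqref{RE}, \eqref{symm} and the requirement that $S(u)S(-u)$ be a scalar matrix. For the filtration $\deg s^{(r)}_{ab}=r-1$ we have $\gr X^{tw}\cong U(\mfb)$, where
\[
\mfb=\mfk[x^2]\oplus x\,\mfp[x^2]\oplus\textstyle\bigoplus_{r\ge1}\C\bar c^{(2r)}.
\]
\end{prop}

\begin{proof}
Let $B$ be the algebra defined by these relations, with the same filtration. Write $S(u)-\G(u)=\sum_rZ^{(r)}u^{-r}$, and let $Y_r$ be the symbol of $Z^{(r)}\G$ in $\gr B$. The matrix $\G(u)$ satisfies the relations. Taking symbols in \eqref{symm} and \eqref{unit} therefore gives
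\[
Y_r^t=(-1)^r\G Y_r\G,\qquad Y_r+(-1)^r\G Y_r\G=y_r\cdot 1
\]
for some element $y_r$. Conjugation by $\G$ shows that $y_r=0$ for odd $r$. Thus $Y_r-y_r/2$ is skew, and $\operatorname{Ad}\G$ multiplies it by $(-1)^{r-1}$. So the entries of $Y_r$ span a space of dimension at most $\dim\mfk$ for odd $r$, and at most $\dim\mfp+1$ for even $r$. The image of $Y_r$ in $\gr X$ is
\begin{equation}\label{symbol}
\big(F+(-1)^{r-1}\G F\G\big)x^{r-1}+\tfrac{1+(-1)^r}2\,\bar c^{(r)}.
\end{equation}
Hence the span $\mfb'$ of the entries of all the $Y_r$ maps bijectively onto $\mfb$.

By \eqref{RE}, the supercommutator of entries of $Z^{(r)}$ and $Z^{(r')}$ is a combination of products of at most two generators whose upper indices have sum at most $r+r'-1$. When it is written in terms of the $Z^{(j)}$, there is no constant term, as $\G(u)$ is a solution. The quadratic terms have degree at most $r+r'-3$. So $\mfb'$ is a Lie superalgebra. The first map in $U(\mfb')\to\gr B\to\gr X$ is surjective, and the composite is injective by (Y1). Both assertions follow.
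\end{proof}

In particular $\mfk\subset X^{tw}$, and $S(u)$ commutes with the diagonal action of $\mfk$. Ordered monomials in any lifts of a homogeneous basis of $\mfb$ form a basis of $X^{tw}$. By Lemma \ref{L:K}, the assignment $S(u)\mapsto(\omega-u\G)/(d-u)$ defines a one-dimensional module $\C_\omega$, and $\C_d$ is the trivial module.

\subsection{Highest weight representations}

For each $i$ with $E_i\ne0$, define a matrix on $E_i$ by
\[
S^{[i]}(u)=\frac{d-u}{2u}\Big((2u-\rho_i)\,S(u)|_{E_i}+\sum_{a>i}\si_as_{aa}(u)\Big),
\]
where $|_{E_i}$ denotes the diagonal block. With $y=2u-\rho_i$, we have
\begin{equation}\label{rec}
y\,S^{[i-1]}(u)=(y-\si_i)\,S^{[i]}(u)|_{E_{i-1}}+\si_iS^{[i]}_{ii}(u).
\end{equation}
On $\C_\omega$ a direct computation gives
\begin{equation}\label{onedim}
S^{[i]}(u+\rho_i/2)=\omega_i-u\,\G|_{E_i},\qquad \omega_i=\omega-\hf\sum_{a>i}\si_ag_a .
\end{equation}
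If $\eta=1$, then $\omega_i=d_i=\str(\G|_{E_i})/4$.

\begin{lemma}\label{L:red}
Let $L=L(\la)$ and let $W$ be a highest weight $X^{tw}$-module. On $L_{[i]}\ot W_{[i]}\subset L\ot W$ we have
\[
S^{[i]}(u)=T^{[i]}(u-\ka/2)\;S_W^{[i]}(u)\;T^{[i]}(\ka/2-u)^t .
\]
\end{lemma}

\begin{proof}
For $i=n$ this is the formula for the coproduct of $S(u)$. Assume it for $i$, write its right side as $\hat T\Sigma\check T$, and let primes denote blocks on $E_{i-1}$. On $L_{[i-1]}$ and $W_{[i-1]}$, any product of entries whose weight has positive $\ve_i$-coordinate acts as zero. So on their tensor product, for indices $j,l$ of $E_{i-1}$,
\begin{equation}\label{red1}
S^{[i]}_{ii}=\Sigma_{ii}\hat T_{ii}\check T_{ii},\qquad S^{[i]}_{jl}=(\hat T'\Sigma'\check T')_{jl}+\Sigma_{ii}\hat T_{ji}\check T_{il}.
\end{equation}
By (Y3) and (Y1), we have $\hat T_2\check R(y)\check T_2=\check T_1\check R(y)\hat T_1$, where $y=2u-\rho_i$ and $\check R$ refers to $E_i$. Let $v\in L_{[i-1]}$. Applying this relation to $e_i\ot e_i\ot v$ shows that $\hat T_{ii}$ and $\check T_{ii}$ commute on $L_{[i-1]}$. Next apply it to $e_i\ot e_l\ot v$ and take the component along $e_i\ot e_j$. The operator $\sQ$ kills all the vectors it meets, and we obtain
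\[
\Big(\si_i-\frac1y\Big)\hat T_{ji}\check T_{il}-\frac1y(\hat T'\check T')_{jl}=-\frac{\delta_{jl}}y\,\check T_{ii}\hat T_{ii}.
\]
Substitution in \eqref{red1} gives
\[
(y-\si_i)S^{[i]}|_{E_{i-1}}+\si_iS^{[i]}_{ii}=\hat T'\big((y-\si_i)\Sigma'+\si_i\Sigma_{ii}\big)\check T'.
\]
By \eqref{rec}, this is the assertion for $i-1$.
\end{proof}

Given a highest weight vector of an $X^{tw}$-module, let $\nu_i(u)$ be the eigenvalue of $S^{[i]}_{ii}(u)$ on it. If $z=2$, we instead let $\nu_0(u)$ be the eigenvalue of $S^{[0]}_{0\bar0}(u)$. Up to a common factor, the $\nu_i$ generalize the series $\tilde\mu_i$ of \cite{GRW2}. The \emph{highest weight} is the tuple $\Psi=(\Psi_1,\dots,\Psi_n)$ given by
\begin{equation}\label{Psi}
\Psi_i(u)=\frac{\nu_{i-1}}{\nu_i}\Big(u+\frac{\rho_{i-1}}2\Big),\quad\text{except that}\quad
\Psi_1(u)=\Big(\frac{1-2u}{1+2u}\Big)^{\frac{1+\eta}2}\,\frac{\nu_1(\ka/2-u)}{\nu_1(\ka/2+u)}\ \text{ if }z=0.
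\end{equation}
By \eqref{onedim}, the highest weight $\Psi^\circ$ of the trivial module has $\Psi^\circ_i=(d_{i-1}-g_{i-1}u)/(d_{i-1}-g_iu)$ if $i\ge2$ or $z=1$. Moreover $\Psi_1^\circ=g_1$ if $z=2$, and $\Psi_1^\circ=1$ if $z=0$ and $\eta=1$.

Let $\zeta\in W$ and $\xi\in L(\la)$ be highest weight vectors. By Lemma \ref{L:red} and \eqref{cons}, passing from $\zeta$ to $\xi\ot\zeta$ has the effect
\begin{equation}\label{mult}
\nu_i(u)\mapsto\nu_i(u)\,\la_i(u-\ka/2)\,\la_{-i}(\ka/2-u),\qquad \Psi_i(u)\mapsto\Psi_i(u)\,\frac{\psi_i(u)}{\bar\psi_i(-u)}\qquad(1\le i\le n),
\end{equation}
while $\nu_0(u)$ is multiplied by $\la_0(u-\ka/2)\la_0(\ka/2-u)$.

Let $\mathcal W$ be the set of tuples $\Psi$ such that $\Psi_i/\Psi^\circ_i\in1+u^{-1}\C[[u^{-1}]]$ and $\Psi_i(u)\Psi_i(-u)=1$, the last condition being omitted when $i=1$ and $z=2$. Write
\[
\log(\Psi_i/\Psi_i^\circ)=\sum_{r\ge0}h_{i,r}u^{-r-1}.
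\]
The \emph{coordinates} are the $h_{i,r}$ with $r$ even, the $h_{1,r}$ with $r$ odd if $z=2$, and the coefficients $w^{(2r)}$ of $w(u)$. We give $h_{i,r}$ degree $r$ and $w^{(2r)}$ degree $2r-1$.

On a highest weight vector, $h_{i,r}$ is a polynomial in the eigenvalues of the generators of weight zero. We lift it to an element of $X^{tw}$ of degree $r$ by ordering the factors in any way. By \eqref{symbol}, its symbol for even $r$ is
\begin{equation}\label{hsym}
2(\si_iH_i-\si_{i-1}H_{i-1})x^r\ \ (i\ge2),\qquad 2\si_1H_1x^r\ \ (i=1,\ z>0),\qquad 4\si_1H_1x^r\ \ (i=1,\ z=0).
\end{equation}
For $z=2$ and odd $r$, the symbol of $h_{1,r}$ is $-2H_0x^r$. The symbol of $w^{(2r)}$ is $2\bar c^{(2r)}$. Thus the coordinates lift a basis of the zero weight space of $\mfb$, which is purely even.

\begin{prop}\label{P:hw}
Fix a frame.
\begin{enumerate}
\item An element $y\in X^{tw}$ of weight zero and degree at most $r$ acts on highest weight vectors by a fixed polynomial $\pi(y)$ in the coordinates, of degree at most $r$. Its part of degree $r$ is the Harish-Chandra projection of the symbol of $y$ in $U(\mfb)$.
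\item The irreducible highest weight modules correspond bijectively to the pairs $(\Psi,w)$ with $\Psi\in\mathcal W$ and $w\in1+u^{-2}\C[[u^{-2}]]$. Each of them is the irreducible quotient of $X^{tw}\xi\subset L(\la)$ for some $\la$.
\item Every finite-dimensional irreducible module is a highest weight module.
\end{enumerate}
\end{prop}

\begin{proof}
Expand $y$ in ordered monomials, with generators of negative weight on the left, the lifted coordinates in the middle, and generators of positive weight on the right. Let $\pi(y)$ be the part involving only the coordinates. Every other monomial ends in a generator of positive weight. This proves (1).

By (1), the annihilator of the highest weight vector of an irreducible module depends only on the values of the coordinates. By (Y2) and \eqref{mult} with $W$ trivial, the vectors $\xi\in L(\la)$ yield exactly the pairs $(\Psi,w)$ listed in (2). These pairs realize each set of values of the coordinates once. This proves (2).

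In a finite-dimensional irreducible module, the sum of the weight spaces is a nonzero submodule. Take a weight space of maximal weight. If $y$ is the commutator of two generators of weight zero, then $\pi(y)$ vanishes at all values of the coordinates, so $\pi(y)=0$. Hence $y$ kills that weight space, which therefore contains a highest weight vector.
\end{proof}

The automorphisms $T(u)\mapsto f(u)T(u)$ preserve $X^{tw}$, fix $\Psi$ and change $w$ arbitrarily. We therefore suppress $w$, and write $V(\Psi)$ for the irreducible module. A weight vector of $V(\Psi)$ below the highest weight is zero if all generators of positive weight kill it.

Take $W$ trivial in Lemma \ref{L:red}. Then \eqref{onedim}, (Y3), Lemma \ref{L:K} and Proposition \ref{P:hw}(2) give the following.

\begin{crl}\label{C:red}
Suppose that $\osp(E_i)$ is not abelian. On $V(\Psi)_{[i]}$, the matrix $S^{[i]}(u+\rho_i/2)$ satisfies the reflection equation of $E_i$. If $\eta=1$, a scalar multiple of it defines an action of the extended twisted Yangian of $(E_i,\G|_{E_i})$.
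\end{crl}

\subsection{Preliminary properties of polynomials}

For a nonzero polynomial $A$ and $b,\ga\in\C$, write
\[
\br{A}{b}=\frac{A(b+u)}{A(b-u)},\qquad [\ga]=\br{u+\ga}{0}=\frac{\ga+u}{\ga-u}.
\]
A polynomial $P$ is \emph{even} if $P(-u)=P(u)$. In that case $\br{P}{-b}=\br{P}{b}^{-1}$, and for $b\ne0$ the function $\br Pb$ determines $P$ up to a scalar. A polynomial is \emph{reduced} if it has no non-constant even divisor. From now on all polynomials in $u$ are monic.

\begin{lemma}\label{L:poly}
\begin{enumerate}
\item A rational function $\Phi$ with $\Phi(u)\Phi(-u)=1$ equals $\br A0$ for a unique reduced $A$. The other polynomials with this property are the products of $A$ with even polynomials.
\item Let $\tau\ne0$. Among the presentations of a given function as $\br P{\tau/2}[\ga]$ with $P$ even, exactly one has $\deg P$ minimal. It is characterized by $P(\ga+\tau/2)\ne0$.
\end{enumerate}
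\end{lemma}

\begin{proof}
(1) If $A$ is the numerator of $\Phi$ in lowest terms, then $A(0)\ne0$ and $\Phi=\pm\br A0$. Replace $A$ by $uA$ if the sign is minus. For any solution, $\Phi$ determines the difference of its orders at $b$ and $-b$, and the parity of its order at $0$. This gives the remaining assertions.

(2) This is a form of \cite[Lemmas 2.13 and 2.14]{GRW2}. We have
\begin{equation}\label{shift}
\br{u^2-(\ga+\tau/2)^2}{\tau/2}\,[\ga]=[\ga+\tau].
\end{equation}
So a presentation with $P(\ga+\tau/2)=0$ is not minimal. Let $(P',\ga')$ be a second presentation, with $\deg P-\deg P'=2j\ge0$. The coefficients of $u^{-1}$ give $\ga'=\ga+j\tau$. Then \eqref{shift} gives $P=P'\prod_{0\le l<j}(u^2-(\ga+l\tau+\tau/2)^2)$, and the claim follows.
\end{proof}

\section{Representations in rank one}\label{sec:rank1}

In this section we decide when the $i$-string of $V(\Psi)$ is finite-dimensional, and we find the highest weight of $V(\Psi)$ in the reflected frame. The answers are given by the next two definitions.

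\begin{defn}\label{D:adm}
A tuple $\Psi\in\mathcal W$ is \emph{admissible at $i$} if $\Psi_i$ has the following form, for some polynomials $A,D$ and even polynomials $P,Q$:
\[
\begin{array}{ll}
\text{even node:}&\br P{\tau/2}\,\br A0\quad\text{with }\deg A\le1;\\[3pt]
\text{isotropic node:}&\br A0,\quad\text{that is, $\Psi_i$ is rational};\\[3pt]
\text{terminal node, }(z,\si_1)=(1,-1):&\dfrac{1-4u}{1-4g_0g_1u}\,\br P{-1/2};\\[8pt]
\text{terminal node, }(z,\si_1)=(2,1):&g_1\,D(u+\hf)/D(u-\hf);\\[3pt]
\text{terminal node, }(z,\si_1)=(2,-1):&g_1\,P(u-\hf)/Q(u+\hf)\quad\text{with }\deg P=\deg Q.
\end{array}
\]
Every $\Psi$ is admissible at an idle node.
\end{defn}

In the first two lines $(-1)^{\deg A}=\Psi_i(\infty)$. So $\deg A$ is even if the root vectors of weight $\al_i$ lie in $\mfk$, and odd if they lie in $\mfp$.

\begin{defn}\label{D:rule}
Let $\Psi$ be admissible at $i$. The tuple $\Psi'=\sr_i\Psi$ is attached to the reflected frame and is defined as follows. The signs $\si_a$ refer to the old frame, and components not mentioned are unchanged.

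At an even node take the presentation with $\deg P$ minimal, and at an isotropic node take $A$ reduced. Then
\begin{gather*}
\Psi_i'=\frac{\Psi_i}{\br A0\br A\tau},\qquad
\frac{\Psi'_{i-1}}{\Psi_{i-1}}=\begin{cases}\br A0\br A{\si_1}&\text{if }i=2,\ z=0,\\ \br A{\si_{i-1}/2}&\text{for all other }i\ge2,\end{cases}\\
\frac{\Psi'_{i+1}}{\Psi_{i+1}}=\begin{cases}\br A{\si_i/2}&\text{if }i\ge2,\\ \br A0\br A{1/2}&\text{if }i=1,\ z=1,\\ \br A{-1}&\text{if }i=1,\ z=0.\end{cases}
\end{gather*}
At a terminal node $\Psi'=\Psi$. At an idle node $\Psi_1'=\Psi_1^{-1}$ and $\Psi_2'=\Psi_1\Psi_2$.
\end{defn}

We say that \emph{the rule holds at $i$} for $V(\Psi)$ if this module has a highest weight vector for the reflected frame, with highest weight $\sr_i\Psi$. Primes will denote the data of that vector.

For $i\ge2$, the rule follows from the equalities $\nu_j'=\nu_j$ for $j\ne i-1,i$ together with
\begin{equation}\label{nu}
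\frac{\nu_i'}{\nu_i}\Big(u+\frac{\rho_i}2\Big)=\br A{\si_i/2},\qquad\Psi_i'=\frac{\Psi_i}{\br A0\br A\tau}.
\end{equation}
Indeed, $\rho'_{i-1}=\rho_i+\si_{i-1}$, so \eqref{Psi} and \eqref{nu} give $(\nu_{i-1}/\nu'_{i-1})(u+\rho_{i-2}/2)=\br A{\si_{i-1}/2}$. Substituting in \eqref{Psi} yields the formulas for $\Psi'_{i\pm1}$. For $i=2$ and $z=0$ one uses $\rho_0=\ka+1$.

\subsection{One-dimensional strings}

Let $i\ge2$, and let $\xi\in V(\Psi)$ be a highest weight vector. Write $\Sigma(u)=S^{[i]}(u+\rho_i/2)$, and define $a(u)$, $\phi(u)$ and $b(u,v)$ by
\[
\Sigma_{ii}(u)\xi=a(u)\xi,\qquad\Sigma_{i-1,i-1}(u)\xi=\phi(u)a(u)\xi,\qquad\Sigma_{i-1,i}(u)\Sigma_{i,i-1}(v)\xi=b(u,v)a(u)a(v)\xi .
\]
By \eqref{rec},
\begin{equation}\label{phi}
2u\,\Psi_i(u-\si_i/2)=(2u-\si_i)\phi(u)+\si_i .
\end{equation}

\begin{lemma}\label{L:2x2}
We have
\[
\Big(\si_i-\frac1{u+v}\Big)b(u,v)=\frac{\phi(v)-\phi(u)}{u-v}+\frac{\phi(u)\phi(v)-1}{u+v}.
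\]
If the $i$-string of $V(\Psi)$ is finite-dimensional, then $\Psi_i$ is rational.
\end{lemma}

\begin{proof}
By Corollary \ref{C:red},
\[
\check R(u-v)\Sigma_2(u)\check R(u+v)\Sigma_2(v)=\Sigma_2(v)\check R(u+v)\Sigma_2(u)\check R(u-v).
\]
Let $U=\operatorname{span}(e_{i-1},e_i)$. All the factors preserve $U\ot U\ot V(\Psi)^{(i)}$, where $\check R(u)=\sP-1/u$. Apply both sides to $v_1=e_i\ot e_{i-1}\ot\xi$ and take the coefficient of $\sP v_1$. After division by $a(u)a(v)$, this gives
\[
\Big(\si_i-\frac1{u+v}\Big)b(u,v)-\frac{\phi(u)\phi(v)}{u+v}-\frac{\phi(v)}{u-v}=-\frac1{u+v}-\frac{\phi(u)}{u-v},
\]
as required.

If the string is finite-dimensional, then $b(u,v)$ is a finite sum of products of a series in $u$ and a series in $v$. Multiplying the formula by $u+v=(u-v)+2v$, we see that the same holds for $(\phi(v)-\phi(u))/(u-v)$. Thus the Hankel matrix of $\phi$ has finite rank, and $\phi$ is rational. So is $\Psi_i$, by \eqref{phi}.
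\end{proof}

\begin{lemma}\label{L:W}
Let $i$ be an even or isotropic node, and let $A$ have degree at most one, with $(-1)^{\deg A}=\Psi_i^\circ(\infty)$. There is an irreducible highest weight module $W$ with $\Psi_i=\br A0$ whose $i$-string is one-dimensional and for which the rule holds at $i$.
\end{lemma}

\begin{proof}
If the string is one-dimensional, the highest weight vector serves for both frames. When $A=1$, we take the trivial module and use \eqref{onedim}. Let $A=u+\ga$.

\noindent\textit{Case 1:} $i\ge2$. Take any $W$ with $\Psi_i=[\ga]$. By \eqref{phi}, $\phi=[\ga+\si_i/2]$. Lemma \ref{L:2x2} then gives $b(u,v)=0$. So $s_{i,i-1}(v)\xi$ is killed by all generators of positive weight, and it vanishes. By Proposition \ref{P:PBW}, the string is $\C\xi$. The reflection exchanges the two diagonal entries of $\Sigma$, so $(\nu_i'/\nu_i)(u+\rho_i/2)=\phi$ and $\phi'=\phi^{-1}$. By \eqref{phi} in the new frame, $\Psi_i'=[-\ga-\tau]$. This is \eqref{nu}.

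\noindent\textit{Case 2:} $i=1$ and $z=0$. Here $\eta=-1$ and $\rho_1=\ka+2$. Take $W=\C_\omega$. By \eqref{onedim}, $\Psi_1=[g_1\omega_1+1]$, and we choose $\omega$ so that $g_1\omega_1+1=\ga$. The reflection changes the sign of $g_1$. Hence $\Psi_1'=[2-\ga]$ and $\Psi_2'=\Psi_2\,[\ga-1]$.

\noindent\textit{Case 3:} $i=1$ and $z=1$. Take any $W$ with $\Psi_1=[\ga]$. By Corollary \ref{C:red}, its string is a module over $X(\so_3,\so_2)^{tw}$. By \cite[Proposition 3.5]{GRW2}, that algebra has the one-dimensional representations
\[
S(u)\mapsto\frac1{u^2-\frac1{16}}\operatorname{diag}\Big((u-\mu)^2-\tfrac1{16},\ \mu^2-(u+\tfrac14)^2,\ (u+\mu)^2-\tfrac1{16}\Big),\qquad\mu\in\C,
\]
with the indices in the order $-1,0,1$. The highest weight is $[-\mu-\frac14]$, so we take $\mu=-\ga-\frac14$. By Proposition \ref{P:hw} for $\so_3$, the elements of weight zero of the small algebra act on $\xi$ as they do in a twist of this representation. So the entries of weight $-\al_1$ and $-2\al_1$ send $\xi$ to vectors killed by all generators of positive weight, and the string is $\C\xi$. The reflection replaces $\mu$ by $-\mu$. Hence $\Psi_1'=[-\ga-\hf]$. Finally, $\Psi_2'/\Psi_2$ is the first diagonal entry divided by the third, which is $[\ga][\ga+\hf]$.
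\end{proof}

\subsection{Even and terminal nodes}

Let $i$ be even or terminal, and let $\beta$ be the even root among $\al_i$ and $2\al_i$. Put $\delta=1$ at a terminal node with $(z,\si_1)=(2,1)$, and $\delta=2$ otherwise.

\begin{lemma}\label{L:Garland}
Fix $k\ge0$, $w$, and the $\Psi_j$ with $j\ne i$. Among the modules $V(\Psi)$ whose $i$-string has no weight below $\Lambda-k\beta$, the series $\Psi_i$ is determined by the coordinates $h_{i,r}$ with $r\le\delta k$.
\end{lemma}

\begin{proof}
Let $\se,\sh,\sff$ be the standard basis of $\mfsl_2$. The elements of $\mfb$ of weight $\pm\beta$ generate a graded subalgebra of a copy of $\mfsl_2[x]$. When $\delta=1$ it is all of $\mfsl_2[x]$, because $\operatorname{Ad}\G$ exchanges the two simple factors of $\so(E_1)=\so_4$. In each case it contains $\se x^a$ and $\sff x^b$ for some $a,b$ with $a+b=\delta$. Gauss decomposition in $SL_2$ gives, for formal parameters $s$ and $t$,
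\begin{equation}\label{Gauss}
\exp(s\se x^a)\exp(t\sff x^b)=\exp\Big(\frac{t\sff x^b}{1+stx^\delta}\Big)\,\Gamma\,\exp\Big(\frac{s\se x^a}{1+stx^\delta}\Big),\qquad\Gamma=\exp\big(\sh\log(1+stx^\delta)\big).
\end{equation}
So the Harish-Chandra projection of $(\se x^a)^j(\sff x^b)^j/j!^2$ is the coefficient of $(st)^j$ in $\Gamma$. This is Garland's identity \cite{Ga}. That coefficient is $\pm\sh x^{\delta j}/j$ plus a polynomial in elements of smaller degree.

Lift $\se x^a$ and $\sff x^b$ to weight vectors of $X^{tw}$. For $j>k$ the lifted product kills $\xi$. By Proposition \ref{P:hw}(1), $h_{i,\delta j}$ is therefore a fixed polynomial in coordinates of smaller degree.

When $(z,\si_1)=(2,-1)$ and $i=1$, we must also treat $h_{1,2j+1}$ for $j\ge k$. Here $(a,b)=(2,0)$. Take nonzero $y_+\in x\mfp$ of weight $\al_1$ and $y_-\in\mfk$ of weight $-\al_1$. Then $[y_+,y_-]$ is a nonzero multiple of $H_0x$. Multiply \eqref{Gauss} by $y_+$ on the left and by $y_-$ on the right. Since $\beta=2\al_1$, the two outer exponentials on the right side contribute only their constant terms to the projection. Since $[\sh,y_-]=-y_-$, the projection is the product of $\Gamma$ and the element $[y_+,y_-](1+stx^2)^{-1}$. Thus the projection of $y_+(\se x^2)^j\sff^jy_-$ is a nonzero multiple of $H_0x^{2j+1}$ plus a polynomial in elements of smaller degree. For $j\ge k$ we have $\sff^jy_-\xi=0$, and we conclude as before.

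The lemma follows by induction on the degree.
\end{proof}

\begin{prop}\label{P:even}
Let $i$ be an even or terminal node. The $i$-string of $V(\Psi)$ is finite-dimensional if and only if $\Psi$ is admissible at $i$. In that case the rule holds at $i$.
\end{prop}

\begin{proof}
\textit{Step 1: sufficiency.} Let $i$ be even, and let $\Psi_i=\br P{\tau/2}\br A0$ with $\deg P=2k$. Write $P(u)=\pm D(u)D(-u)$ and put $\psi_i=D(u+\tau/2)/D(u-\tau/2)$. Let $\zeta$ be the highest weight vector of the module $W$ of Lemma \ref{L:W}. By (Y2) and \eqref{mult}, we may choose the remaining data of $L=L(\la)$ so that $V(\Psi)$ is the irreducible quotient of $X^{tw}(\xi\ot\zeta)$. Its string is a subquotient of $L^{(i)}\ot\zeta$. By (Y4), it is finite-dimensional of depth at most $k$.

At a terminal node we argue in the same way, with $W$ trivial. The first two terminal cases follow directly from (Y4). In the third, write
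\[
P(u-\hf)=\pm C(u)C(1-u),\qquad Q(u+\hf)=\pm D(u)D(-1-u).
\]
We can choose the roots of $C$ with real part at least $\hf$ and those of $D$ with real part at most $-\hf$, so that $C$ and $D$ are coprime. Put $\psi_1=C/D$ and $\bar\psi_1=D(u-1)/C(u+1)$. Then $\psi_1(u)/\bar\psi_1(-u)=P(u-\hf)/Q(u+\hf)$.

It remains to see that the $X(\osp_{2|2})$-module $L^{(1)}$ is finite-dimensional. Up to a common factor, the eigenvalues of $t_{aa}(u)$ on $\xi$ for $a=1,0,-1$ are $D$, $C$ and $\bar\psi_1C$. Exchange $e_0$ and $e_1$ by (Y5). The eigenvalues on $\xi'$ for $a=1,0$ are $D(u-1)$ and $C(u-1)$. The central series gives the eigenvalue $\bar\psi_1(u)D(u+1)$ for $a=\bar0$. Then \eqref{cons} gives the eigenvalue $\bar\psi_1(u)C(u+1)=D(u-1)$ for $a=-1$. So the last assertion of (Y4) applies.

\textit{Step 2: necessity.} Let the string be finite-dimensional. If $\beta$ is a root of $\mfk$, the string is a module over the corresponding $\mfsl_2\subset\mfk$. Its lowest weight is then $\Lambda-k\beta$, where $k$ is the eigenvalue of the coroot on $\xi$. Otherwise $\beta=\al_i$, and we let $k$ be the depth.

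We claim that the coordinates $h_{i,r}$ with $r\le\delta k$ are matched by a function as in Definition \ref{D:adm} with $\deg P=\deg Q=2k$ or $\deg D=k$. If $\beta$ is a root of $\mfk$, then by \eqref{hsym} the value of $h_{i,0}$ is $2\tau k$ at an even node, and is $-2k$, $k$, $-2k$ in the three terminal cases. Every function of the stated form has this value. If $\beta$ is not a root of $\mfk$, we match $h_{i,0}$ by the choice of $A=u+\ga$.

Write $P=\prod_l(u^2-y_l)$ and $p_j=\sum_ly_l^j$, and define $q_j$ similarly for $Q$. The first $k$ power sums can be prescribed freely. Modulo constants and power sums of smaller index, the coefficients are as follows.
\begin{itemize}
\item In $\log\br P{b}$, the coefficient of $u^{-2j-1}$ is $4b\,p_j$.
\item In $\log\big(D(u+\hf)/D(u-\hf)\big)$, the coefficient of $u^{-j-1}$ is the $j$-th power sum of the roots of $D$.
\item In $\log\big(P(u-\hf)/Q(u+\hf)\big)$, the coefficients of $u^{-2j}$ and $u^{-2j-1}$ are $(q_j-p_j)/j$ and $-p_j-q_j$.
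\end{itemize}
So the required equations can be solved successively, which proves the claim.

Replace $\Psi_i$ by the function just found. By Step 1, the new string is finite-dimensional. It has no weight more than $k\beta$ below its highest one: this follows from Step 1 at an even node, and from $\mfsl_2$-symmetry at a terminal node. By Lemma \ref{L:Garland}, the new function equals $\Psi_i$.

\textit{Step 3: the rule.} Let $i$ be even, and take $\deg P=2k$ minimal in Step 1. By Step 2, the depth of the string is exactly $k$. The root vectors of weight $\pm\al_i$ in $\g$ act locally nilpotently on $L$, since they are nilpotent on $\xi$ and locally ad-nilpotent on $X$. So $\mathsf n=\exp(\se)\exp(-\sff)\exp(\se)$ acts on $E$ and on $L$, and $\mathsf n\ot\mathsf n$ commutes with $T(u)$. Up to scalars, $\mathsf n$ carries the frame to the reflected frame. Hence $\xi'=\mathsf n\xi$ is a highest weight vector for the reflected frame, with the same $\la$, and it spans the lowest weight space of $L^{(i)}$.

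Since the depth is $k$, the vector $\xi'\ot\zeta$ lies in $X^{tw}(\xi\ot\zeta)$ and has nonzero image in $V(\Psi)$. Apply \eqref{mult} in both frames. The ratios $\Psi'_j/\Psi_j$ are the same for $V(\Psi)$ as for $W$, so the rule holds.

At a terminal node, $\beta$ is a root of $\mfk$, and the corresponding element $\mathsf n$ acts on $V(\Psi)$ itself. It carries the frame to the reflected frame up to scalars, with a common scalar on $E_0$. Since $\mathsf n\ot\mathsf n$ commutes with $S(u)$, we get $\Psi'=\Psi$.
\end{proof}

\subsection{Isotropic and idle nodes}

\begin{prop}\label{P:iso}
Let $i$ be an isotropic node. The $i$-string of $V(\Psi)$ is finite-dimensional if and only if $\Psi$ is admissible at $i$. In that case the rule holds at $i$.
\end{prop}

\begin{proof}
Necessity is part of Lemma \ref{L:2x2}. Let $\Psi_i=\br A0$, where $A$ is reduced of degree $2k+\epsilon$ and $\epsilon\in\{0,1\}$.

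\textit{Step 1: the string is finite-dimensional of depth at most $k$.} Write $A(u)=\pm A_0(u)C(u)D(-u)$ with $\deg A_0=\epsilon$ and $\deg C=\deg D=k$. The polynomials $C$ and $D$ are coprime because $A$ is reduced. Take $W\ni\zeta$ from Lemma \ref{L:W} for $A_0$. Take $L=L(\la)$ with $\psi_i=C/D$ such that $V(\Psi)$ is the irreducible quotient of $X^{tw}(\xi\ot\zeta)$. The claim follows from (Y5).

\textit{Step 2: the depth equals $k$.} Let $\se,\sff\in\g$ be root vectors of weights $\pm\al_i$. For $0\le j<k$, let $\se_j,\sff_j\in X^{tw}$ be weight vectors lifting $\se x^{2j+\epsilon}$ and $\sff x^{2j+\epsilon}$. The element
\[
y=\se_0\cdots\se_{k-1}\,\sff_{k-1}\cdots\sff_0
\]
has degree $r=2k(k-1+\epsilon)$. We have $[\se,\se]=[\sff,\sff]=0$, and $[\se,\sff]$ commutes with $\se$ and $\sff$. So by \eqref{hsym}, the part of degree $r$ of $\pi(y)$ is a nonzero multiple of $\det(h_{i,2j+2l+2\epsilon})_{0\le j,l<k}$.

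Let $A=\prod_{j=1}^{2k+\epsilon}(u+\ga_j)$ vary, reduced or not, and keep the other components of the highest weight fixed. For even $l$ we have $h_{i,l}=\frac2{l+1}\sum_j\ga_j^{l+1}$ up to an additive constant, and the constant is zero if $\epsilon=0$. Thus $\pi(y)$ is a polynomial in the $\ga_j$. If $\ga_j+\ga_l=0$ for some $j\ne l$, then $A$ is not reduced, so the depth is less than $k$ by Step 1, and $\pi(y)=0$. Therefore
\[
\pi(y)=G\cdot\prod_{j<l}(\ga_j+\ga_l)
\]
for a polynomial $G$.

Substitute $\ga_{2j-1}=a_j+tb_j$ and $\ga_{2j}=a_j-tb_j$ for $1\le j\le k$. Then $h_{i,l}$ has degree at most $l$ in $t$. For the $l$ occurring in the determinant, the coefficient of $t^l$ is $4\sum_ja_jb_j^l$. Hence $\pi(y)$ has degree $r$ in $t$, and its leading coefficient is a nonzero multiple of
\[
\prod_ja_jb_j^{2\epsilon}\prod_{j<l}(b_j^2-b_l^2)^2 .
\]
The same is true of $\prod_{j<l}(\ga_j+\ga_l)$. So $G$ is a nonzero constant. For reduced $A$ we get $y\xi\ne0$ in $V(\Psi)$, which proves the claim.

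\textit{Step 3: the rule.} Let $\xi'\in L$ be as in (Y5). By Step 2, $\xi'\ot\zeta$ gives a nonzero vector of $V(\Psi)$, and this is a highest weight vector for the reflected frame. By (Y5) and \eqref{mult}, $\nu_j'=\nu_j$ for $j\ne i-1,i$. Also by (Y5),
\[
\frac{\la_i'}{\la_i}\Big(u-\frac{\ka_i}2\Big)=\frac{C(u+\si_i/2)}{D(u-\si_i/2)},\qquad\psi_i'=\frac DC .
\]
The product $\la_{-i}(u)\la_i(u-\ka_i)$ is the same in both frames, being the eigenvalue of the central series on $L_{[i]}$. So by \eqref{mult}, the module $L$ contributes the factor $\br{C(u)D(-u)}{\si_i/2}$ to $(\nu_i'/\nu_i)(u+\rho_i/2)$, and the factor $\br{C(u)D(-u)}0^{-1}$ to $\Psi_i'$. The module $W$ contributes the corresponding factors for $A_0$. This proves \eqref{nu}.
\end{proof}

\begin{lemma}\label{L:idle}
The rule always holds at an idle node.
\end{lemma}

\begin{proof}
Realize $V(\Psi)$ as a quotient of $X^{tw}\xi\subset L(\la)$. Since $\Lambda-2\ve_1$ is not a weight of $L(\la)$, the vector $\xi$ is a highest weight vector in both frames. The reflection exchanges $\la_1$ and $\la_{-1}$. As $\ka_1=0$, it replaces $(\psi_1,\psi_2)$ by $(\psi_1^{-1},\psi_1\psi_2)$. By \eqref{onedim}, $\Psi^\circ$ transforms in the same way. Now apply \eqref{mult}.
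\end{proof}

\section{Necessary conditions in the general setting}\label{sec:nec}

\begin{defn}
A word $(i_1,\dots,i_l)$ in the nodes is \emph{admissible for $\Psi$} if $\Psi$ is admissible at $i_1$, the tuple $\sr_{i_1}\Psi$ is admissible at $i_2$, and so on up to $i_l$. The frame is reflected at each step, so the kind of a node may change along the word.
\end{defn}

\begin{prop}\label{P:nec}
\begin{enumerate}
\item If $(i_1,\dots,i_l)$ is admissible for $\Psi$, then $V(\Psi)$ is a highest weight module in the resulting frame, with highest weight $\sr_{i_l}\cdots\sr_{i_1}\Psi$.
\item If $V(\Psi)$ is finite-dimensional, then every word is admissible for $\Psi$.
\end{enumerate}
\end{prop}

\begin{proof}
An irreducible module is generated by any of its highest weight vectors. So both statements follow by induction on the length of the word from Propositions \ref{P:even} and \ref{P:iso} and Lemma \ref{L:idle}.
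\end{proof}

For the converse we need a form of finiteness which does not depend on the frame. We call a nonzero weight $\beta$ \emph{bounded} for a module if each line parallel to $\beta$ contains only finitely many weights of the module.

\begin{lemma}\label{L:bounded}
If $\Psi$ is admissible at a node $i$ which is not idle, then $\al_i$ is bounded for $V(\Psi)$.
\end{lemma}

\begin{proof}
Order the generators of negative weight so that those with weight proportional to $\al_i$ come last. We see that each weight of $V(\Psi)$ is a weight of the $i$-string minus a sum of positive roots not proportional to $\al_i$. The linear form $\ell$ with $\ell(\al_j)=1-\delta_{ij}$ is positive on those roots and constant on each line parallel to $\al_i$. So only finitely many such sums contribute to a given line. The string has finitely many weights by Propositions \ref{P:even} and \ref{P:iso}.
\end{proof}

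\section{Classification of finite-dimensional irreducible representations}\label{sec:main}

\subsection{Twisted Yangians for arbitrary orthosymplectic pairs}

We call a frame \emph{standard} if it has the following three properties.
\begin{itemize}
\item The indices $i\in\{1,\dots,n\}$ with a given value of $(\si_i,g_i)$ form an interval, called a \emph{block}.
\item The even blocks, with $\si_i=1$, precede the odd ones.
\item If $\eta=-1$, then $g_1=\dots=g_n=1$.
\end{itemize}
Standard frames exist, and they have at most four blocks. To the block with smallest index $j$ we attach the word
\[
\mathbf w_j=\begin{cases}(j,j-1,\dots,1)&\text{if the block is odd or }j=n,\\ (j,j-1,\dots,1,\ j+1,j,\dots,2)&\text{otherwise.}\end{cases}
\]

\begin{thrm}\label{T:main}
Let $(\g,\mfk)$ be any of the pairs $(\osp_{p+q|2p'+2q'},\osp_{p|2p'}\oplus\osp_{q|2q'})$ or $(\osp_{2k|2m},\gl_{k|m})$, with $\g$ not abelian. Fix a standard frame. Every finite-dimensional irreducible $X(\g,\mfk)^{tw}$-module has the form $V(\Psi)$. For $\Psi\in\mathcal W$ the following are equivalent.
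\begin{enumerate}
\item[(a)] The module $V(\Psi)$ is finite-dimensional.
\item[(b)] Every word is admissible for $\Psi$.
\item[(c)] The tuple $\Psi$ is admissible at $1,\dots,n$, and the word $\mathbf w_j$ of each block is admissible for $\Psi$.
\end{enumerate}
\end{thrm}

\begin{proof}
By Propositions \ref{P:hw} and \ref{P:nec}, it remains to prove that (c) implies (a). Assume (c). Let $V=V(\Psi)$, and let $\xi$ be its highest weight vector, of weight $\Lambda$.

\textit{Step 1: bounded roots.} We apply Lemma \ref{L:bounded} in the frames provided by Proposition \ref{P:nec}(1). In the standard frame it shows that $\al_2,\dots,\al_n$ are bounded. Let $j$ be the smallest index of a block. The letters $j,\dots,2$ move $e_j$ to position $1$. The letter $1$ then shows that $\ve_j$ is bounded, unless $z=0$ and the block is even, and it puts $e_{-j}$ in position $1$. If the block is even and $j<n$, the letters $j+1,\dots,3$ move $e_{j+1}$ to position $2$. The last letter then shows that $\ve_j+\ve_{j+1}$ is bounded. Thus all the simple roots of $\mfk_{\bar0}$ are bounded.

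We claim that each irreducible $\mfk_{\bar0}$-summand of $\g_{\bar0}$ has a weight which is zero or bounded. The summands of $\mfk_{\bar0}$ have the weight zero.

If $\eta=-1$, the summands of $\mfp_{\bar0}$ are $\Lambda^2\C^{M/2}$, $S^2\C^m$ and their duals. When nonzero, they have a weight $\pm(\ve_1+\ve_2)$ or $\pm2\ve_j$, where $j$ starts the odd block.

If $\eta=1$, then $\mfp_{\bar0}=(\C^p\ot\C^q)\oplus(\C^{2p'}\ot\C^{2q'})$. If the second term is nonzero, it is irreducible and has the weight $\al_j$, where $j$ starts the second odd block. If the first term is nonzero, there are four possibilities.
\begin{itemize}
\item If $p=q=2$, its weights are $\pm\ve_1\pm\ve_2$.
\item If $p,q\ge2$ and they are not both $2$, each summand has a weight $\pm\al_j$, where $j$ starts the second even block.
\item If exactly one of $p,q$ equals $1$, then $z>0$ and each summand has a weight $\pm\ve_1$.
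\item If $p=q=1$, its weight is zero.
\end{itemize}
This proves the claim.

\textit{Step 2: the weight spaces are finite-dimensional.} Filter $V$ by applying the filtration of $X^{tw}$ to $\xi$. Then $\bar V=\gr V$ is a graded $\mfb$-module generated by the image $\bar\xi$ of $\xi$, and it has the same weight multiplicities as $V$.

The simple roots of $\g$ restrict to the $\al_i$, except that $\al_1$ is replaced by $\ve_1+\ve_2$ if node $1$ is idle. For each of these weights $\al$, the space $V_{\Lambda-\al}$ is finite-dimensional by Propositions \ref{P:even} and \ref{P:iso}. In the idle case we use here the word $\mathbf w_1=(1,2)$. So all homogeneous elements of $\mfb$ of weight $-\al$ and large degree kill $\bar\xi$.

The negative simple root spaces generate the negative part of $\g$, and they are spanned by eigenvectors of $\operatorname{Ad}\G$. So any element of $\mfb$ of negative weight and sufficiently large degree is a sum of iterated brackets of the elements just considered, and it also kills $\bar\xi$. The elements of positive weight kill $\bar\xi$, and so do those of weight zero and positive degree. Thus there is an $r_0$ such that all homogeneous elements of $\mfb$ of degree at least $r_0$ kill $\bar\xi$. By the PBW theorem, $\bar V$ is spanned by monomials in finitely many elements of negative weight, applied to $\bar\xi$. Hence its weight spaces are finite-dimensional.

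\textit{Step 3: conclusion.} An element of $\mfb$ of bounded weight acts locally nilpotently on $\bar V$. By Step 2, an element of weight zero acts locally finitely. By Step 1, $\bar V$ is therefore an integrable $\mfk_{\bar0}$-module. So the simply connected group with Lie algebra $[\mfk_{\bar0},\mfk_{\bar0}]$ acts on $\bar V$, compatibly with its action on $\mfb$.

In each degree, the span of the even elements of $\mfb$ which act locally finitely is stable under this group. By the claim in Step 1 it meets each irreducible summand, so it is the whole even part in that degree.

We can thus choose a homogeneous basis $y_1,\dots,y_l$ of the part of $\mfb$ of degree less than $r_0$ whose even members act locally finitely. The vectors $y_1^{a_1}\cdots y_l^{a_l}\bar\xi$, with $a_j\le1$ when $y_j$ is odd, span $\bar V$. Applying the factors one at a time shows that their span is finite-dimensional. Hence $\dim V=\dim\bar V<\infty$.
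\end{proof}

\begin{crl}
Up to parity shift, the finite-dimensional irreducible $Y(\g,\mfk)^{tw}$-modules are parametrized by the tuples $\Psi\in\mathcal W$ satisfying \textup{(c)}. Those of $X(\g,\mfk)^{tw}$ are parametrized by such tuples together with a series $w\in1+u^{-2}\C[[u^{-2}]]$.
\end{crl}

When there is a single odd block, its word can be replaced by a system of equations in which no polynomial has to be reduced.

\begin{crl}\label{C:oneodd}
Let $M\ge3$, and suppose that there is exactly one odd block, namely $\{k+1,\dots,n\}$. Then $V(\Psi)$ is finite-dimensional if and only if the following hold.
\begin{enumerate}
\item The tuple $(\Psi_1,\dots,\Psi_k)$ satisfies condition \textup{(c)} for $\so_M$ and $\G|_{E_k}$.
\item For $i>k+1$ we have $\Psi_i=\br{P_i}{-1/2}$ with $P_i$ even.
\item There are polynomials $A_2,\dots,A_{k+1}$ with
\begin{equation}\label{chain}
\Psi_{k+1}=\br{A_{k+1}}0,\qquad\Psi_i=\frac{\br{A_i}0}{\br{A_{i+1}}{1/2}}\quad(2\le i\le k),
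\end{equation}
such that the function
\begin{equation}\label{Phi}
\Phi=\Psi_1\br{A_2}{1/2}\ \text{ if }z>0,\qquad\Phi=\Psi_1\br{A_2}0\br{A_2}1\ \text{ if }z=0
\end{equation}
has the form required by Definition \ref{D:adm} at node $1$, with $(\si_1,g_1)$ replaced by $(-1,g_n)$.
\end{enumerate}
\end{crl}

\begin{proof}
The words of the even blocks are those for $\so_M$, except that $\mathbf w_k$, if it occurs, acquires additional letters. These letters meet only isotropic nodes. They impose nothing, because all the $\Psi_i$ are rational under conditions (1)--(3).

The letters $k+1,\dots,2$ of $\mathbf w_{k+1}$ also meet isotropic nodes. The polynomials they use form the solution $A_i^*$ of \eqref{chain} in reduced polynomials, and they turn $\Psi_1$ into the corresponding function $\Phi^*$. So Theorem \ref{T:main} gives the corollary with $A_i=A_i^*$. It remains to show that if some solution $(A_i)$ gives a function $\Phi$ of the required form, then so does $(A_i^*)$.

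Put $B_{k+2}=1$. We show by downward induction that
\[
A_i(u)\,B_{i+1}(u-\hf)=A_i^*(u)\,B_i(u)
\]
for an even polynomial $B_i$. This identity for $i+1$ gives $\br{A_{i+1}}{1/2}=\br{A^*_{i+1}}{1/2}\br{B_{i+1}}{1/2}$. By \eqref{chain}, it follows that $\br{A_i(u)B_{i+1}(u-\frac12)}0=\br{A_i^*}0$, and this equality also holds for $i=k+1$. Lemma \ref{L:poly}(1) now provides $B_i$.

The identity for $i=2$ gives $\Phi^*=\Phi\br{B_2}{-1/2}$ if $z>0$, and $\Phi^*=\Phi\br{B_2}{-1}$ if $z=0$. These factors preserve the required form.
\end{proof}

\subsection{Twisted Yangians for the pairs $(\osp_{M|2m},\osp_{M-2|2m}\oplus\so_2)$ and $(\osp_{2k+1|2m},\osp_{2k|2m})$}

Let $M\ge5$, $k=\lfloor M/2\rfloor$ and $m\ge0$, so that $n=k+m$. The vectors $e_1,\dots,e_k$ are even and $e_{k+1},\dots,e_n$ are odd. For the first pair we take $g_k=-1$, and for the second we take $g_0=-1$. All other $g_i$ with $i\ge0$ are equal to $1$.

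\begin{thrm}\label{T:two}
The module $V(\Psi)$ is finite-dimensional if and only if there are even polynomials $P_1,\dots,P_n$ and a scalar $\ga\in\C$, and for $m\ge1$ also polynomials $A_2,\dots,A_{k+1}$ satisfying \eqref{chain}, such that the following hold. The function $\Phi$ is given by \eqref{Phi}, and the conditions on it are omitted if $m=0$.
\begin{enumerate}
\item For $(\osp_{M|2m},\osp_{M-2|2m}\oplus\so_2)$, we have $P_k(\ga+\hf)\ne0$ and
\[
\Psi_i=\br{P_i}{\si_i/2}\,[\ga]^{\delta_{ik}}\qquad(i\ne1,k+1).
\]
If $M$ is odd, then $\Psi_1=\br{P_1}{1/4}$ and $\Phi=\br{P_{k+1}}{-1/2}$. If $M$ is even, then $\Psi_1\Psi_2=\br{P_1}{1/2}$ and $\Phi=\br{P_{k+1}}{-1}$.
\item For $(\osp_{2k+1|2m},\osp_{2k|2m})$, we have $P_1(\ga+\frac14)\ne0$ and
\[
\Psi_1=\br{P_1}{1/4}\,[\ga],\qquad\Psi_i=\br{P_i}{\si_i/2}\quad(i\ne1,k+1),\qquad\Phi=[-\tfrac14]\,\br{P_{k+1}}{-1/2}.
\]
Moreover $l=-2\ga-\hf$ is an integer, and $P_2$ is divisible by $\prod_{0\le j<l}\big(u^2-(\ga+\hf+j)^2\big)$.
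\end{enumerate}
\end{thrm}

\begin{proof}
By Corollary \ref{C:oneodd}, it suffices to work out condition (c) for $m=0$. The non-vanishing conditions select the minimal presentations, by Lemma \ref{L:poly}(2).

(1) The blocks are $\{1,\dots,k-1\}$ and $\{k\}$. Suppose that $\Psi$ is admissible at every node. The word $\mathbf w_1=(1,2)$ imposes nothing more if $M$ is odd. If $M$ is even, it imposes $\Psi_1\Psi_2=\br{P_1}{1/2}$. Along $\mathbf w_k=(k,\dots,1)$, each reflection multiplies the component at the next node by a single factor $[\ga']$, unless that node is idle. The result is again admissible, so $\mathbf w_k$ imposes nothing.

(2) There is one block, and $\mathbf w_1=(1,2)$ requires
\[
\br{P_2}{1/2}\,[\ga]\,[\ga+\hf]=\br{P_2'}{1/2}
\]
for an even polynomial $P_2'$. The coefficients of $u^{-1}$ give $\deg P_2-\deg P_2'=2l$, so $l\in\Z$. We have $[\ga][\ga+\hf]=[\ga]/[\ga+l]$. If $l\le0$, then \eqref{shift} shows that $P_2'$ exists. If $l>0$, it shows that $P_2'$ must be $P_2$ divided by the stated product.
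\end{proof}

\begin{rmk}
For $m=0$, parts (1) and (2) are Theorems 6.1 and 6.11 of \cite{GRW2}. The polynomials there are translates of our $P_i$, and the scalar $\al$ there is $\hf-\ga$ in (1) and $\frac k2-\ga$ in (2). The roots of the product in (2) are the translates of the two strings in Theorem 6.11.
\end{rmk}

\end{document}
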